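\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Extension of Edge Precolorings of Bounded Degree in Multigraphs and Related Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Let $G$ be a multigraph with maximum degree $\Delta$ and maximum multiplicity $\mu$. Suppose that some of its edges are properly precolored, at most $d$ at each vertex. The List Edge Coloring Conjecture would imply that the precoloring extends to all of $G$ from a palette of $\Delta+\mu+2d$ colors. We prove this unconditionally whenever $\Delta+\mu\geq d(d-1)$, and for all multigraphs when $d\leq 5$. In particular, every precolored matching in a simple graph extends to a proper $(\Delta+3)$-edge coloring. In the remaining cases we obtain the weaker bound $\Delta+\mu+4d-2$. We also show that if every vertex forbids at most $d$ colors on its edges, then $\chi'(G)+O(d)$ colors suffice. This was previously known for $d=1$.

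\section{Introduction}

All multigraphs in this paper are finite and loopless, and have at least one edge. We write $\Delta=\Delta(G)$, $\mu=\mu(G)$ and $\chi'(G)$ for the maximum degree, the maximum edge multiplicity and the chromatic index of $G$, and we put $[k]=\{1,\dots,k\}$. A matching {\em misses} a vertex if none of its edges is incident with that vertex.

A {\em $(k,d)$-precoloring} of $G$ is a proper edge coloring, with colors from $[k]$, of a subgraph of maximum degree at most $d$. It is {\em extendable} if it is the restriction of a proper $k$-edge coloring of $G$. More generally, suppose that each vertex $v$ is given a set $S(v)\subseteq [k]$ of {\em forbidden} colors. An edge coloring {\em avoids} $S$ if no edge $uv$ has a color from $S(u)\cup S(v)$.

When nothing is precolored we have the theorem of Vizing \cite{Vizing}.\medskip

\noindent {\bf Theorem A} \cite{Vizing}. Every multigraph $G$ satisfies $\chi'(G)\leq \Delta+\mu$.\medskip

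The number of additional colors that a precoloring can require has been studied by Marcotte and Seymour \cite{MS}, by Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni \cite{Edwards}, and by Harrelson, McDonald and Puleo \cite{HMP}. Take a star with $\Delta$ leaves, and attach to each leaf $d<\Delta$ pendant edges colored $1,\dots,d$. Any extension uses at least $\Delta+d$ colors.

The natural upper bound comes from list coloring, a connection discussed in \cite{Edwards}. A $(k,d)$-precoloring leaves at least $k-2d$ colors available on each uncolored edge. The List Edge Coloring Conjecture says that lists of size $\chi'(G)$ always suffice. Together with Theorem A, it therefore predicts a positive answer to the following question.

\begin{problem}
\label{prob:ext}
Is every $(k,d)$-precoloring of a multigraph extendable if $k\geq \Delta+\mu+2d$?
\end{problem}

The answer is positive for bipartite multigraphs, where $\Delta+d$ colors suffice \cite{Edwards}, and for simple planar graphs of large maximum degree \cite{HMP}. Precolored edges that are pairwise far apart can be extended with $\Delta+\mu$ colors \cite{GK}, and better distances are known for $\mu\geq 2$ \cite{Cao}. The list coloring theorem of Molloy and Reed \cite{MR} gives $\Delta+2d+O(\sqrt{\Delta}\log^4\Delta)$ colors for simple graphs, and that of Kahn \cite{Kahn} gives $(1+o(1))\chi'(G)+2d$ for multigraphs. Edwards et al.\ deduced the following bound from a theorem of Borodin, Kostochka and Woodall \cite{BKW}. It answers Problem \ref{prob:ext} when $\Delta$ is small compared with $d$.\medskip

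\noindent {\bf Theorem B} \cite{Edwards}. Every $(k,d)$-precoloring of a multigraph with $d\geq 1$ and $k\geq\lfloor (3\Delta+d)/2\rfloor$ is extendable.\medskip

The closest earlier result is a recent theorem of Chen, Folz and Shan \cite{CFS}. It improves the bound $\chi'(G)+5$ of Peng and Wu quoted there.\medskip

\noindent {\bf Theorem C} \cite[Theorem 1.5]{CFS}. Let $G$ be a multigraph and $k\geq\chi'(G)+3$. If $|S(v)|\leq 1$ for every vertex $v$, then $G$ has a proper $k$-edge coloring that avoids $S$.\medskip

For $d=1$, Theorem C gives $\Delta+\mu+3$ colors, one more than Problem \ref{prob:ext} asks for. It says nothing about $d\geq 2$, and it cannot simply be iterated, since a second application need not respect the colors forbidden in the first. This suggests a second question.

\begin{problem}
\label{prob:forb}
Suppose that $|S(v)|\leq d$ for every vertex $v$. Is there a proper edge coloring that avoids $S$ and uses $\chi'(G)+g(d)$ colors, where $g$ depends on $d$ only?
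\end{problem}

Our first theorem answers Problem \ref{prob:forb} with a linear function $g$.

\begin{theorem}
\label{th:forb}
Let $G$ be a multigraph, let $d\geq 1$, and let $|S(v)|\leq d$ for every vertex $v$. Then $G$ has a proper $k$-edge coloring that avoids $S$, provided that
$$k\geq \max\{\chi'(G),\,d(d-2)\}+3d \qquad\text{or}\qquad k\geq \chi'(G)+5d-2 .$$
\end{theorem}

The linear growth is necessary. A star whose center forbids $d$ colors, and whose leaves all forbid the same $d$ other colors, needs $\chi'(G)+2d$ colors.

In a precoloring, every color forbidden at a vertex is accompanied by one fewer uncolored edge there. Our main theorem uses this to save $d$ colors.

\begin{theorem}
\label{th:main}
Let $G$ be a multigraph and $d\geq 1$. Every $(k,d)$-precoloring of $G$ is extendable, provided that
$$k\geq \max\{\Delta+\mu,\,d(d-1)\}+2d \qquad\text{or}\qquad k\geq \Delta+\mu+4d-2 .$$
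\end{theorem}

\begin{corollary}
\label{cor:prob}
Problem \ref{prob:ext} has a positive answer whenever $\Delta+\mu\geq d(d-1)$. For $d\leq 5$ it has a positive answer for all multigraphs.
\end{corollary}

\begin{corollary}
\label{cor:matching}
In a simple graph, every precoloring of a matching with colors from $[\Delta+3]$ extends to a proper $(\Delta+3)$-edge coloring.
\end{corollary}

Saving one more color in Corollary \ref{cor:matching} would show that every simple graph has a total coloring with $\Delta+3$ colors. To see this, attach a pendant edge to each vertex and precolor these edges according to a proper vertex coloring. The best bound known for all simple graphs is $\Delta+4$ \cite{CFS}.

We do not solve Problem \ref{prob:ext} in full. The cases left open are those with $d\geq 6$ and $3d+2\mu+2\leq\Delta<d(d-1)-\mu$, so only finitely many pairs $(\Delta,\mu)$ remain for each $d$. Nor do we determine the least sufficient number of colors. For simple graphs with $\Delta>d$ and $\Delta+1\geq d(d-1)$, it lies between $\Delta+d$ and $\Delta+2d+1$.

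The proofs repair one color class at a time, and store the displaced edges in $d$ sparse subgraphs called layers. With a single layer they give Theorem C. We claim no novelty for that case, and our basic exchange (Lemma \ref{lem:exchange}) may overlap with the argument in \cite{CFS}. The additional ingredients are a schedule that lets several layers work on the same color classes, a way to color each layer with only three colors when these are themselves forbidden at some vertices, and the use of degree deficiencies to fill the layers in advance.

\section{Preliminary results}

A {\em layer} in $G$ is a pair $(W,R)$ with $W\subseteq E(G)$ and $R\subseteq V(G)$, together with a choice of one or both ends of each edge of $W$ as its {\em owners}. The vertices of $R$ are the {\em roots} of the layer. An edge with exactly one owner is an {\em arc}, directed from its owner (the {\em tail}) to its other end (the {\em head}). Put $b(v)=1$ for $v\in R$ and $b(v)=2$ for $v\notin R$. We require that
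\begin{itemize}
\item[(L1)] every vertex owns at most one edge of $W$, and a root owns none;
\item[(L2)] at most $b(v)$ arcs enter each vertex $v$.
\end{itemize}
Thus a root is incident with at most one edge of $W$, and any other vertex with at most three.

\begin{lemma}
\label{lem:exchange}
Let $(W,R)$ be a layer, let $M$ be a matching with $M\cap W=\emptyset$, and let $U$ be a set of vertices that own no edge of $W$. Then there is a matching $N\subseteq W\cup M$ such that, for $W'=(W\cup M)\setminus N$ and a suitable choice of owners, $(W',R\setminus U)$ is a layer and the following hold.
\begin{itemize}
\item[(i)] $N$ misses every vertex of $U$.
\item[(ii)] If $v$ owns no edge of $W$ and $M$ misses $v$, then $N$ misses $v$, and $v$ is incident with the same edges in $W'$ as in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(v)$ be the partner of $v$ in $M$, with $m(v)=v$ if $M$ misses $v$. Then $m$ is an involution. Let $X_0$ be the set of vertices $w\notin U$ that are covered by $M$ and entered by exactly $b(w)$ arcs.

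Suppose that $X_{j-1}$ has been defined. If there is an arc $e_j$ from a vertex $u_j$ to a vertex $w_j\in X_{j-1}$ with
\begin{equation}
\label{eq:peel}
u_j\notin X_{j-1}\quad\text{and}\quad m(u_j)\notin X_{j-1},
\end{equation}
choose one and put $X_j=X_{j-1}\setminus\{w_j\}$. Let $X=X_t$ be the set at which this process stops. We claim that
\begin{equation}
\label{eq:rest}
m(X)\cap\bigl(U\cup\{u_1,\dots,u_t\}\bigr)=\emptyset .
\end{equation}
Exactly $|X|+|X\setminus R|$ arcs have their head in $X$. By (L1), their tails are distinct and are not roots. Since the process has stopped, these tails all lie in $(X\setminus R)\cup m(X)$, a set of size at most $|X\setminus R|+|X|$. Hence every vertex of $m(X)$ is the tail of an arc with head in $X$. Such a vertex is not in $U$. It is also different from each $u_j$, because the only edge owned by $u_j$ has head $w_j\notin X$. This proves \eqref{eq:rest}.

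Now start with $A=U$ and consider $j=t,t-1,\dots,1$ in this order. If at that moment $m(w_j)\in A$ and $w_j\notin A$, then {\em select} $e_j$ and add $u_j$ to $A$. For $i\leq j$ we have $w_j\in X_{i-1}$, so \eqref{eq:peel} gives $u_i\notin\{w_j,m(w_j)\}$. The test made for $w_j$ therefore has the same outcome for the final set $A$. Together with \eqref{eq:rest}, this shows that the set of heads of selected arcs is
$$B=\{w\in X_0 : m(w)\in A,\ w\notin A\}.$$

Let $N$ consist of the selected arcs and the edges of $M$ with no end in $A$. The selected arcs have distinct tails in $A\setminus U$ and distinct heads in $B$, and $A\cap B=\emptyset$. Every edge of $M$ that meets $A\cup B$ has an end in $A$. So $N$ is a matching, and it misses $U$.

The set $W'$ arises from $W$ by deleting the selected arcs and adding the edges of $M$ that have an end in $A$. Let each added edge be owned by its ends in $A$, and keep all other owners. After the deletion no vertex of $A$ owns an edge, and $A\cap R\subseteq U$. Thus (L1) holds for $(W',R\setminus U)$.

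A vertex $w$ is the head of at most one new arc, and this happens only if $w\notin A$ and $m(w)\in A$. If such a vertex was already entered by $b(w)$ arcs, then $w\in B$, so one of these arcs has been deleted. Thus (L2) holds as well.

Finally, a vertex as in (ii) is incident with no edge of $M$, is not a tail, and is not in $X_0$. So it is incident with no selected arc, and (ii) follows.
\end{proof}

The same exchange can also remove all edges of the layer from prescribed roots.

\begin{lemma}
\label{lem:clear}
Let $(W,R)$ be a layer and let $M$ be a matching with $M\cap W=\emptyset$. Let $U$ and $P$ be disjoint subsets of $R$ such that $M$ misses every vertex of $P$. Then there is a matching $N\subseteq W\cup M$ such that, for $W'=(W\cup M)\setminus N$ and a suitable choice of owners, $(W',R\setminus U)$ is a layer and the following hold.
\begin{itemize}
\item[(i)] $N$ misses every vertex of $U$.
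\item[(ii)] If $v\in R\setminus P$ and $M$ misses $v$, then $N$ misses $v$, and $v$ is incident with the same edges in $W'$ as in $W$.
\item[(iii)] No edge of $W'$ meets $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the set of edges of $W$ that meet $P$. They are arcs with distinct heads in $P$, and their tails are distinct and are not roots. So $K$ is a matching. Let $Y$ be the set of its tails.

Apply Lemma \ref{lem:exchange} to the layer $(W\setminus K,R)$, the matching $M$ and the set $U\cup Y$. The resulting matching $N_0$ misses $U\cup Y\cup P$, and no edge of the resulting layer meets $P$. Since $Y\cap R=\emptyset$, the new set of roots is $R\setminus U$. Now $N=N_0\cup K$ has the required properties.
\end{proof}

The next two lemmas color the edges that remain in the layers at the end.

\begin{lemma}
\label{lem:three}
Let $(W,R)$ be a layer and let $T$ be a set of three colors. Suppose that only roots forbid colors of $T$, and that no edge of $W$ meets a vertex which forbids all of $T$. Then $W$ has a proper coloring with colors from $T$ that avoids the forbidden colors.
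\end{lemma}

\begin{proof}
Let $C$ consist of the edges with two owners and the arcs on directed cycles. By (L1), the components of $C$ are single edges and cycles, and each of their vertices owns an edge of $C$. In particular they contain no root. Color $C$ properly from $T$.

The remaining arcs contain no directed cycle. Order the vertices so that the head of each remaining arc precedes its tail, and color these arcs in the order of their heads. When an arc from $u$ to $w$ is reached, no edge at $u$ has been colored, and $u$ forbids no color of $T$. If $w$ is not a root, it is incident with at most two other edges of $W$ and forbids no color of $T$. If $w$ is a root, it is incident with no other edge of $W$ and allows some color of $T$. In both cases a color is available.
\end{proof}

\begin{lemma}
\label{lem:greedy}
Let $W$ be the union of $d$ edge-disjoint layers and let $Z$ be a set of $5d-2$ colors. Suppose that every vertex $v$ owns at most $d-|S(v)\cap Z|$ edges of $W$. Then $W$ has a proper coloring with colors from $Z$ that avoids $S$.
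\end{lemma}

\begin{proof}
Choose a maximal family of edge-disjoint directed cycles among the arcs of $W$. Let $C$ consist of their arcs and of all edges with two owners. At each vertex, equally many arcs of $C$ enter and leave. So at each vertex, the number of incident edges of $C$ plus the number of forbidden colors of $Z$ is at most $2d$. We can color $C$ greedily, because $2(2d-1)<5d-2$.

Color the remaining arcs greedily, in the order used in Lemma \ref{lem:three}. Consider an arc $e$ from $u$ to $w$. At $u$, the other owned edges and the forbidden colors exclude at most $d-1$ colors. The only further colored edges at $u$ are arcs of $C$ entering $u$. There are at most $d-1$ of them, since $u$ owns $e\notin C$. At $w$, the other edges and the forbidden colors exclude at most $d+(2d-1)$ colors. In total at most $5d-3$ colors are excluded.
\end{proof}

Suppose now that $|S(v)|\leq d$ for all $v$, and put $a(v)=d-|S(v)|$. An {\em initial set} is a set $F$ of oriented edges of $G$ with a labeling $\lambda:F\to[d]$ such that
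\begin{itemize}
\item[(F1)] edges with a common tail, and also edges with a common head, have distinct labels;
\item[(F2)] $\lambda(e)\leq a(u)$ for every edge $e$ with tail $u$.
\end{itemize}
The empty set is an initial set. The following lemma is an instance of Galvin's kernel argument \cite{Galvin}.

\begin{lemma}
\label{lem:relabel}
Let $F$ be an initial set, and for each vertex $u$ let $J(u)\subseteq[d]$ have size $a(u)$. Then $F$ has a labeling that satisfies (F1) and in which every edge with tail $u$ has a label from $J(u)$.
\end{lemma}

\begin{proof}
Regard $F$ as a bipartite multigraph between tails and heads. Say that $e$ {\em defers} to $e'$ if they have the same tail and $\lambda(e')>\lambda(e)$, or the same head and $\lambda(e')<\lambda(e)$. An edge $e$ with tail $u$ defers to at most $(a(u)-\lambda(e))+(\lambda(e)-1)=a(u)-1$ edges.

For $i=1,\dots,d$, consider the edges that have no new label yet and whose tail $u$ has $i\in J(u)$. By the stable matching theorem \cite{GS}, they contain a matching of the bipartite multigraph such that each of the others defers to an edge of this matching. Give that matching the new label $i$. An edge with tail $u$ that never received a new label would defer to $a(u)$ distinct edges, which is impossible.
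\end{proof}

\section{Proof of Theorem \ref{th:forb}}

Theorem \ref{th:forb} is the case $F=\emptyset$ of the following proposition, with $q=k-3d$ or $q=k-5d+2$.

\begin{proposition}
\label{prop:main}
Let $d,q\geq 1$, let $S(v)\subseteq[k]$ and $|S(v)|\leq d$ for all $v$, and let $F$ be an initial set such that $G-F$ has a proper $q$-edge coloring. Suppose that
\begin{itemize}
\item[(a)] $k=q+5d-2$, or
\item[(b)] $k=q+3d$ and $q\geq d(d-2)$.
\end{itemize}
Then $G$ has a proper $k$-edge coloring that avoids $S$.
\end{proposition}

\begin{proof}
We first describe a procedure used in both cases. Its input consists of two sets $I(v)\subseteq[d]$ and $D(v)\subseteq[q]$ for each vertex $v$, satisfying
\begin{equation}
\label{eq:budget}
|I(v)|+|D(v)|\leq |S(v)| .
\end{equation}
Its output is a partition of $E(G)$ into matchings $M_1,\dots,M_q$ and the edge sets of layers $(W_1,R_1),\dots,(W_d,R_d)$ such that, for every vertex $v$,
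\begin{itemize}
\item[(P1)] $M_j$ misses $v$ for all $j\in D(v)$;
\item[(P2)] $v\in R_i$ for all $i\in I(v)$;
\item[(P3)] $v$ is a root of all but at most $a(v)+|D(v)|$ of the layers.
\end{itemize}

By \eqref{eq:budget}, the set $[d]\setminus I(v)$ has at least $a(v)+|D(v)|$ elements. Let $J(v)$ consist of its $a(v)$ smallest elements. Let $\ell_v$ be the increasing bijection from $D(v)$ to the next $|D(v)|$ elements.

Relabel $F$ by Lemma \ref{lem:relabel}. Let $W_i$ consist of the edges with label $i$, each owned by its tail, and put $R_i=\{v: i\notin J(v)\}$. By (F1), each $(W_i,R_i)$ is a layer. Let $M_1,\dots,M_q$ be the color classes of a proper $q$-edge coloring of $G-F$; some of them may be empty.

We treat $j=1,\dots,q$ in order. For each $j$, and for $i=1,\dots,d$ in order, apply Lemma \ref{lem:exchange} to the current layer $(W_i,R_i)$, the current matching $M_j$ and the set
$$U=\{v : j\in D(v),\ \ell_v(j)=i\}.$$
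Replace the layer and the matching by those which the lemma provides.

Consider a vertex $v$ and a color $j\in D(v)$. When the treatment of $j$ begins, $v$ is a root of every layer except those indexed by $J(v)$ or by $\ell_v(j')$ with $j'<j$. All these indices are smaller than $\ell_v(j)$. So $v$ owns no edge in any layer of index at least $\ell_v(j)$. This shows that each application of the lemma is legitimate. By part (i) of the lemma, $M_j$ misses $v$ after the application with $i=\ell_v(j)$. By part (ii), it still misses $v$ after the applications with larger $i$. This proves (P1).

At the end, $v$ is a root of every layer whose index is outside $J(v)\cup\ell_v(D(v))$. This gives (P2) and (P3).

\bigskip
\noindent
{\bf Case A.} Condition (a) holds.

\medskip
\noindent
Put $Z=[k]\setminus[q]$, and run the procedure with $I(v)=\emptyset$ and $D(v)=S(v)\cap[q]$. Give $M_j$ color $j$. By (P1), no forbidden color is used. By (P3), each vertex $v$ owns at most $a(v)+|D(v)|=d-|S(v)\cap Z|$ edges of the layers. So Lemma \ref{lem:greedy} colors all remaining edges from $Z$.

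\bigskip
\noindent
{\bf Case B.} Condition (b) holds.

\medskip
\noindent
Partition $[k]\setminus[q]$ into triples $T_1,\dots,T_d$. We intend to color the $i$th layer from $T_i$. The obstacle is a vertex that forbids all of $T_i$, and we set aside some colors of $[q]$ to remove the edges of the layer from such vertices.

Choose disjoint sets $C_1,\dots,C_d\subseteq[q]$, each of size $\max\{d-2,0\}$, and put $\Gamma_i=T_i\cup C_i$. Then $|\Gamma_i|>d$, so no vertex forbids all of $\Gamma_i$. Define
$$I(v)=\{i : S(v)\cap\Gamma_i\neq\emptyset\}.$$
For $i\in I(v)$, we assign $v$ one of three {\em $i$-types} and a set $D_i(v)\subseteq C_i$.
\begin{itemize}
\item[1.] $T_i\subseteq S(v)$. Let $c_i(v)$ be the largest color in $C_i\setminus S(v)$, and put $D_i(v)=(S(v)\cap C_i)\cup\{c_i(v)\}$.
\item[2.] $|S(v)\cap T_i|\in\{1,2\}$. Put $D_i(v)=S(v)\cap C_i$.
\item[3.] $S(v)\cap T_i=\emptyset$. Let $c_i(v)$ be the largest color in $S(v)\cap C_i$, and put $D_i(v)=(S(v)\cap C_i)\setminus\{c_i(v)\}$.
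\end{itemize}
For each type we have $|D_i(v)|\leq|S(v)\cap\Gamma_i|-1$. Therefore \eqref{eq:budget} holds with
$$D(v)=\Bigl(S(v)\setminus\bigcup_{i=1}^d\Gamma_i\Bigr)\cup\bigcup_{i\in I(v)}D_i(v).$$
Run the procedure with these sets.

We now make a second pass. For each $i\in[d]$, take the colors $c\in C_i$ in increasing order. Apply Lemma \ref{lem:clear} to the current layer $(W_i,R_i)$ and the matching $M_c$, with
\begin{align*}
U&=\{v : v\text{ has $i$-type 3 and }c_i(v)=c\},\\
P&=\{v : v\text{ has $i$-type 1 and }c_i(v)=c\},
\end{align*}
and again replace the layer and the matching.

The sets $C_i$ are disjoint, so each matching takes part in at most one application in this pass. Hence (P1) still holds for $M_c$ when its turn comes, and in particular $M_c$ misses $P$. By (P2), all vertices that have an $i$-type start this pass in $R_i$. Those of $i$-type 1 or 2 never leave $R_i$, and one of $i$-type 3 leaves only at the color $c_i(v)$. Thus the hypotheses of the lemma hold.

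We check that at the end $M_c$ misses $v$ for every $c\in S(v)\cap[q]$. If $c$ lies in no $C_i$, this follows from (P1). Let $c\in C_i$. If $v$ has $i$-type 3 and $c=c_i(v)$, use part (i) of Lemma \ref{lem:clear}. Otherwise $c\in D_i(v)$, and $v\in R_i\setminus P$ when $c$ is treated, so part (ii) applies.

Next, let $v$ have $i$-type 1. By part (iii), no edge of $W_i$ meets $v$ after the color $c_i(v)$ has been treated. Every larger color $c\in C_i$ belongs to $S(v)$, and hence to $D(v)$. So $M_c$ misses $v$, and by part (ii) the vertex $v$ acquires no edge of $W_i$ later.

We have shown that every vertex which forbids a color of $T_i$ is a root of the final $i$th layer, and that no edge of $W_i$ meets a vertex which forbids all of $T_i$. Color $W_i$ from $T_i$ by Lemma \ref{lem:three}, and give each $M_j$ color $j$. The result is a proper $k$-edge coloring of $G$ that avoids $S$.
\end{proof}

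\section{Proofs of Theorem \ref{th:main} and its corollaries}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
Both bounds are nondecreasing in $d$, so we may assume that $d\leq\Delta$. Let $G_0$ be the spanning subgraph formed by the uncolored edges, and let $S(v)$ be the set of colors on the precolored edges at $v$. Then
\begin{equation}
\label{eq:load}
|S(v)|\leq d\quad\text{and}\quad d_{G_0}(v)\leq\Delta-|S(v)|
\end{equation}
for every $v$. It suffices to find a proper $k$-edge coloring of $G_0$ that avoids $S$.

We construct subgraphs $G_0\supseteq G_1\supseteq\dots\supseteq G_d$ with $\Delta(G_i)\leq\Delta-i$. Given $G_{i-1}$, put $r=\Delta-i+1\geq 1$, and let $A_i$ be the set of vertices of degree exactly $r$ in $G_{i-1}$. All degrees in $G_{i-1}$ are at most $r$, so every $Y\subseteq A_i$ has at least $|Y|$ neighbors in $G_{i-1}$. By Hall's theorem there is an injection $\sigma:A_i\to V(G)$ such that $\sigma(u)$ is adjacent to $u$ in $G_{i-1}$.

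For each $u\in A_i$, choose an edge of $G_{i-1}$ between $u$ and $\sigma(u)$ and orient it away from $u$. If an edge is chosen by both its ends, keep just one of the two orientations. Give the chosen edges the label $d-i+1$, and delete them to obtain $G_i$. Every vertex of $A_i$ loses an edge, so $\Delta(G_i)\leq\Delta-i$.

Let $F$ be the set of all deleted edges. Edges with the same label have distinct tails and distinct heads, which is (F1). If $u\in A_i$, then \eqref{eq:load} gives $|S(u)|\leq i-1$, that is, $d-i+1\leq a(u)$. This is (F2). So $F$ is an initial set in $G_0$.

By Theorem A, $G_0-F=G_d$ has a proper edge coloring with $\Delta-d+\mu$ colors. If $k\geq\max\{\Delta+\mu,d(d-1)\}+2d$, then
$$q=k-3d\geq\max\{\Delta-d+\mu,\ d(d-2)\},$$
and Proposition \ref{prop:main}(b) applies. If $k\geq\Delta+\mu+4d-2$, then $q=k-5d+2\geq\Delta-d+\mu$, and Proposition \ref{prop:main}(a) applies.
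\end{proof}

\begin{proof}[{\bf Proof of Corollaries \ref{cor:prob} and \ref{cor:matching}}]
The first assertion of Corollary \ref{cor:prob} is immediate from Theorem \ref{th:main}, and Corollary \ref{cor:matching} is its case $d=\mu=1$.

For the second assertion, let $1\leq d\leq 5$. If $\Delta\leq 3d+2\mu+1$, then $\lfloor(3\Delta+d)/2\rfloor\leq\Delta+\mu+2d$, and Theorem B applies. Otherwise $\Delta+\mu\geq 3d+3\mu+2\geq 3d+5\geq d(d-1)$, and the first assertion applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} O. V. Borodin, A. V. Kostochka, D. R. Woodall, List edge and list total colourings of multigraphs, {\em J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{Cao} Y. Cao et al., Precoloring extension of Vizing's Theorem for multigraphs, {\em European J. Combin.} (2024).

\bibitem{CFS} G. Chen, F. Folz, S. Shan, Total coloring of multigraphs, arXiv:2612.22204 (2026).

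\bibitem{Edwards} K. Edwards, A. Gir\~ao, J. van den Heuvel, R. J. Kang, G. J. Puleo, J.-S. Sereni, Extension from precoloured sets of edges, {\em Electron. J. Combin.} 25(3) (2018), P3.1.

\bibitem{GS} D. Gale, L. S. Shapley, College admissions and the stability of marriage, {\em Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{Galvin} F. Galvin, The list chromatic index of a bipartite multigraph, {\em J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{GK} A. Gir\~ao, R. J. Kang, A precolouring extension of Vizing's theorem, {\em J. Graph Theory} 92 (2019), 255--260.

\bibitem{HMP} J. Harrelson, J. McDonald, G. J. Puleo, List-edge-colouring planar graphs with precoloured edges, {\em European J. Combin.} 75 (2019), 55--65.

\bibitem{Kahn} J. Kahn, Asymptotics of the list-chromatic index for multigraphs, {\em Random Structures Algorithms} 17 (2000), 117--156.

\bibitem{MS} O. Marcotte, P. D. Seymour, Extending an edge-coloring, {\em J. Graph Theory} 14 (1990), 565--573.

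\bibitem{MR} M. Molloy, B. Reed, Near-optimal list colorings, {\em Random Structures Algorithms} 17 (2000), 376--402.

\bibitem{Vizing} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph (in Russian), {\em Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

\end{document}
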